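# A short proof of the finite generation theorem for skein modules of Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detcherry, Kalfagianni and Sikora proved that a closed Seifert manifold is irreducible and non-Haken if and only if its Kauffman bracket skein module is finitely generated, if and only if that module is tame. We give a shorter proof. Finite generation follows from a single four-term relation, obtained by smoothing one knot in two positions.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold. Put $R=\mathbb Z[A^{\pm1}]$ and $\Lambda=\mathbb Q[A^{\pm1}]$. The *skein module* $\mathcal S(M)$ is the $R$-module spanned by isotopy classes of framed unoriented links in $M$, including the empty link, modulo the Kauffman relations
$$L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})\,L .$$
A $\Lambda$-module is *tame* if it is a direct sum of cyclic modules and, for at least one odd $N$, it has no submodule isomorphic to $\Lambda/(\phi_{2N})$. Here $\phi_{2N}$ is the $2N$-th cyclotomic polynomial.

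**Theorem** (Detcherry–Kalfagianni–Sikora [5, Theorem 1.2]). *If $M$ is Seifert fibred, the following are equivalent.*

- (a) *$M$ is irreducible and non-Haken.*
- (b) *$\mathcal S(M)$ is finitely generated over $R$.*
- (c) *$\mathcal S(M)\otimes_R\Lambda$ is tame.*

### Previous work

Finite generation was known earlier in special cases, including lens spaces [9] and those integral surgeries on a trefoil that contain no essential surface [3]. Liang, Shi and Wang [12] later gave a proof by handle slides for the invariants $(k_1,1),(k_2,1),(k_3,1)$ with $k_i\ge2$. To my knowledge, [5] contains the only proof of the full theorem.

The main work in [5] is (a)⇒(b). That proof uses generators indexed by $\mathbb Z^6$, the product-to-sum formula of Frohman and Gelca [7], and the arrow diagrams of Mroczkowski and Dabkowski [14]. It combines three families of relations, one of which has twelve terms, and uses a lexicographic complexity. The converse goes through tameness, and uses $SU(2)$-representations built from angle estimates.

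### What is new

The proof of (a)⇒(b) in Section 2 uses monomials in three curves, one four-term relation and one degree function. It needs no skein theory beyond the Kauffman relations.

The relation is a form of one used in [5, Proposition 4.4], and the weights $1/p_i$ also appear in [5]. The new point is that this relation suffices on its own. Taken with a large number of turns around the fibre, it has a unique term of top degree, and it applies symmetrically to all three curves. Its leading coefficient is read off from a closed braid. The other two families of relations, the product-to-sum formula, the arrow calculus and the lexicographic induction are then unnecessary.

For the converse, one product of triangular matrices replaces the $SU(2)$ constructions. A representation in characteristic 2 then gives (b)⇒(a) without passing through tameness. So the equivalence (a)⇔(b) becomes entirely elementary.

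The implication (c)⇒(a) uses the same three outside results as [5]. They are stated in Section 4, and I do not claim to simplify them. No result of [5] is used.

### Classical facts

We use the following standard facts about closed oriented Seifert manifolds; see [10, Chapter VI] and [11, Theorem 6.1].

**(F1)** Condition (a) holds if and only if $H_1(M)$ is finite and $M$ fibres over $S^2$ with at most three exceptional fibres.

**(F2)** If $M$ fibres over $\mathbb{RP}^2$ with at most one exceptional fibre, then either $M=\mathbb{RP}^3\#\mathbb{RP}^3$, or $M$ also fibres over $S^2$ with at most three exceptional fibres.

**(F3)** The group $\pi_1(M)$ surjects onto the fundamental group of the base surface. Suppose there are $n\ge1$ exceptional fibres, with coprime unnormalised invariants $(p_i,q_i)$, $p_i\ge2$. If the base is $S^2$ or $\mathbb{RP}^2$, then $\pi_1(M)$ is respectively
$$\langle c_1,\dots,c_n,h\mid [c_i,h],\ c_i^{p_i}h^{q_i},\ c_1\cdots c_n\rangle,$$
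$$\langle a,c_1,\dots,c_n,h\mid aha^{-1}h,\ [c_i,h],\ c_i^{p_i}h^{q_i},\ c_1\cdots c_na^2\rangle .$$

## 2. Finite generation: (a) implies (b)

Assume (a). Let $P$ be an oriented pair of pants, with oriented boundary circles $c_1,c_2,c_3$. Put $Y=P\times\mathbb R/\mathbb Z$, and let $h$ be the class of the circle factor. By (F1),
$$M=Y\cup V_1\cup V_2\cup V_3,$$
where $V_i$ is a solid torus glued along $c_i\times\mathbb R/\mathbb Z$ with meridian $p_ic_i+q_ih$, and $p_i\ge1$. Put
$$\varepsilon_i=q_i/p_i,\qquad e=\varepsilon_1+\varepsilon_2+\varepsilon_3 .$$
If $e=0$, then $h\mapsto1$, $c_i\mapsto-\varepsilon_i$ defines a nonzero homomorphism $H_1(M)\to\mathbb Q$, contrary to (F1). Reversing the coordinate on $\mathbb R/\mathbb Z$ changes the sign of $e$, so we may assume that $e>0$.

A *unit* means an element $\pm A^j$ of $R$. Changing the framing of a link multiplies its class by a power of $-A^3$. We only need coefficients up to units, so we do not specify framings or signs of crossings.

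Identify $V_i$ with an annulus times an interval, and let $x_i^a$ denote $a$ parallel copies of the core of the annulus. A *monomial* is a link $m=x_1^{a_1}x_2^{a_2}x_3^{a_3}$, where juxtaposition means disjoint union. For $r\in\mathbb Z$, let $\gamma_i(r)$ be the simple closed curve on $\partial V_i$ in the class $c_i+rh$.

The first lemma is the standard projection argument; compare [14].

**Lemma 1.** *The monomials span $\mathcal S(M)$.*

*Proof.* Isotope a given link into $Y$ so that its projection to $P$ is generic. At a double point of the projection, slide one strand along the fibre until it is close to the other, and apply the Kauffman relation. Both resulting links have one double point fewer. So $\mathcal S(M)$ is spanned by links that project to disjoint simple closed curves in $P$.

Each such curve bounds a disc or is parallel to some $c_i$. Hence an isotopy of $P$ moves all the curves into a collar of $\partial P$, and the link can be pushed into $V_1\cup V_2\cup V_3$. Resolving the crossings of its diagrams in the three annuli, and deleting trivial circles, gives a combination of monomials. ∎

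**Lemma 2.** *If $n=|q_i-rp_i|$ is nonzero, then in the skein module of $V_i$*
$$\gamma_i(r)\,x_i^a=(\text{unit})\,x_i^{a+n}+(\text{a combination of lower powers of }x_i).$$

*Proof.* The curve $\gamma_i(r)$ has intersection number $\pm n$ with the meridian, so $\gamma_i(r)\,x_i^a$ is a closed braid on $a+n$ strands. Resolve all crossings of a closed braid diagram in the annulus. Smoothing every crossing along the braid direction gives $x_i^{a+n}$, with a unit coefficient. Any other resolution meets some radial arc in only $a+n-2$ points, so it has at most that many essential circles. ∎

**Lemma 3.** *For every integer $k$ and every monomial $m$, the four links*
$$\gamma_1(-2j)\,m,\qquad \gamma_2(j)\,\gamma_3(j)\,m\qquad (j=k,\ k+1)$$
*satisfy a linear relation in $\mathcal S(M)$ whose four coefficients are units.*

*Proof.* Draw $P$ in the plane with $c_1$ outermost. Draw a figure-eight curve in $P$ with one lobe around $c_2$ and the other around $c_3$, and call its double point $*$. Regard the lobes as loops $\ell_2,\ell_3$ based at $*$ and oriented like $c_2,c_3$. The figure-eight is then $\ell_2\ell_3^{-1}$. One smoothing at $*$ separates the lobes. The other gives the simple curve $\ell_2\ell_3$, which is parallel to $c_1$ with the opposite orientation.

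Fix a smooth function $f\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For real $u$, consider the two arcs
$$s\longmapsto\big(\ell_i(s),\,uf(s)\big)\in Y,\qquad i=2,3 .$$
Each starts at $(*,0)$, climbs by $u$ along the fibre, and ends at $(*,u)$. Together they form a closed curve $K_u$ lying over the figure-eight. It passes over $*$ at heights $0$ and $u$, so it is embedded unless $u\in\mathbb Z$. Thus the curves $K_u$ with $k<u<k+1$ are all isotopic to one knot $K$.

Now take $u$ close to an endpoint $j\in\{k,k+1\}$. The two strands over $*$ then form a crossing in a small ball. One smoothing of this crossing has two components, which lie over the separated lobes and each climb by $j$. It is therefore isotopic to $\gamma_2(j)\gamma_3(j)$. The other smoothing lies over the simple curve $\ell_2\ell_3$ and climbs by $2j$, so it is isotopic to $\gamma_1(-2j)$.

All of this takes place in $Y$, away from $m$. Hence
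$$K\,m=(\text{unit})\,\gamma_1(-2j)\,m+(\text{unit})\,\gamma_2(j)\gamma_3(j)\,m$$
for both $j=k$ and $j=k+1$. Subtract the two equations. ∎

**Proposition 4.** *Fix an integer $k>\max_i|\varepsilon_i|$ and put $n_i=(2k+2)p_i+q_i$. Then $\mathcal S(M)$ is spanned by the finitely many monomials with $a_i<n_i$ for $i=1,2,3$. In particular, (b) holds.*

*Proof.* Define
$$\deg\big(x_1^{a_1}x_2^{a_2}x_3^{a_3}\big)=\frac{a_1}{p_1}+\frac{a_2}{p_2}+\frac{a_3}{p_3}.$$
By the choice of $k$, Lemma 2 applies to every curve $\gamma_i(r)$ in Lemma 3. So each of the four links there is a unit times one monomial, plus a combination of monomials of lower degree. For $j=k,k+1$, the top degrees are
$$\begin{aligned}
\gamma_1(-2j)\,m&:\quad \deg m+2j+\varepsilon_1,\\
\gamma_2(j)\gamma_3(j)\,m&:\quad \deg m+(j-\varepsilon_2)+(j-\varepsilon_3)=\deg m+2j+\varepsilon_1-e .
\end{aligned}$$
Since $e>0$, the largest of these four numbers occurs only for $\gamma_1(-2k-2)\,m$, whose top monomial is $x_1^{n_1}m$. Lemma 3 therefore expresses $x_1^{n_1}m$ as an $R$-linear combination of monomials of strictly lower degree.

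The setting and the degree are symmetric in the three indices, so the same holds for $x_2^{n_2}m$ and $x_3^{n_3}m$. Degrees lie in $\frac1{p_1p_2p_3}\mathbb Z_{\ge0}$, so Lemma 1 and induction on the degree finish the proof. ∎

## 3. Representations: (b) implies (a)

**Lemma 5.** *Let $M$ be a Seifert manifold that fails (a) and is not $\mathbb{RP}^3\#\mathbb{RP}^3$. Then there is $g\in\pi_1(M)$ such that, for every real $\lambda>1$, some representation $\pi_1(M)\to SL_2(\mathbb C)$ sends $g$ to $D=\operatorname{diag}(\lambda,\lambda^{-1})$.*

*Proof.* Call a matrix in $SL_2(\mathbb C)$ *generic* if its trace is not $\pm2$. A generic matrix is determined up to conjugacy by its trace. We first show:

(†) Given $r\ge2$ generic conjugacy classes, every generic matrix $G$ is a product $C_1\cdots C_r$ with $C_i$ in the $i$-th class.

For $r=2$, use
$$\operatorname{tr}\left[\begin{pmatrix}z&1\\0&z^{-1}\end{pmatrix}\begin{pmatrix}w&0\\s&w^{-1}\end{pmatrix}\right]=zw+(zw)^{-1}+s .$$
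Choose $s$ to make this equal to $\operatorname{tr}G$, and conjugate. For $r>2$, use the case $r=2$ to write $G=G'C_r$ with $\operatorname{tr}G'=0$, and apply induction to $G'$. This proves (†).

If $H_1(M)$ is infinite, map $\pi_1(M)$ onto $\mathbb Z$ and send a generator to $D$. Otherwise, by (F1)–(F3), $M$ fibres over $S^2$ with $n\ge4$ exceptional fibres or over $\mathbb{RP}^2$ with $n\ge2$.

Send $h$ to $-I$, and send $c_i$ to a matrix $C_i$ with eigenvalues $\exp(\pm\pi\sqrt{-1}\,q_i/p_i)$. This conjugacy class is generic because $q_i/p_i\notin\mathbb Z$. Also $C_i^{p_i}=(-I)^{q_i}$, so only the last relation in each presentation in (F3) remains to be satisfied. We use (†).

- Over $S^2$, choose $C_1C_2=D$ and $C_3\cdots C_n=D^{-1}$, and take $g=c_1c_2$.
- Over $\mathbb{RP}^2$, choose $C_1\cdots C_n=D^{-2}$, send $a$ to $D$, and take $g=a$. ∎

**Proof of (b)⇒(a).** Let $B$ be a commutative ring and $\rho\colon\pi_1(M)\to SL_2(B)$ a representation. Following Bullock [4], send $A$ to $-1$ and send a link with components $L_i$ to $\prod_i(-\operatorname{tr}\rho(L_i))$. This respects the Kauffman relations, because
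$$\operatorname{tr}U\operatorname{tr}W=\operatorname{tr}UW+\operatorname{tr}UW^{-1},\qquad \operatorname{tr}I=2 .$$
The image of the resulting map $\mathcal S(M)\to B$ is the subring generated by the traces of $\rho$. If (b) holds, this subring is a finitely generated abelian group, so it cannot contain a polynomial ring.

Suppose that (a) fails. If $M\ne\mathbb{RP}^3\#\mathbb{RP}^3$, apply Lemma 5 with $\lambda$ transcendental. The subring then contains the polynomial ring $\mathbb Z[\lambda+\lambda^{-1}]$.

If $M=\mathbb{RP}^3\#\mathbb{RP}^3$, send the generators of $\pi_1(M)=\mathbb Z/2*\mathbb Z/2$ to the involutions
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\t&1\end{pmatrix}\quad\text{in }SL_2(\mathbb F_2[t]).$$
Their product has trace $t$, so the subring is $\mathbb F_2[t]$. In both cases (b) fails. ∎

## 4. Tameness

**Proof of (b)⇒(c).** A finitely generated module over the principal ideal domain $\Lambda$ is a direct sum of cyclic modules. Its torsion is killed by a single nonzero polynomial, so it contains $\Lambda/(\phi_{2N})$ for only finitely many $N$. ∎

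For the last implication we quote three published results. The first two hold for every closed oriented 3-manifold. Write $X(M)$ for the set of characters of representations $\pi_1(M)\to SL_2(\mathbb C)$, and put $d(M)=\dim_{\mathbb Q(A)}\mathcal S(M)\otimes_R\mathbb Q(A)$.

**(T1)** (Gunningham–Jordan–Safronov [8]; see [1, 2] for later proofs.) The number $d(M)$ is finite.

**(T2)** ([6, Theorem 1.1].) If $\mathcal S(M)\otimes_R\Lambda$ is tame, then $|X(M)|\le d(M)$.

**(T3)** (Mroczkowski [13, Theorem 1 in the arXiv version].) Let $Q_0=1$, $Q_1=t$ and $Q_n=tQ_{n-1}-Q_{n-2}$. Then
$$\mathcal S(\mathbb{RP}^3\#\mathbb{RP}^3)\cong R\oplus R\oplus R[t]/J,$$
where $J$ is the $R$-submodule spanned by
$$\begin{aligned}
&(A^{n+1}+A^{-n-1})(Q_n-1)-2(A+A^{-1})\sum_{j=1}^{n/2}A^{n+2-4j} &&(n\ge2\text{ even}),\\
&(A^{n+1}+A^{-n-1})(Q_n-t)-2t\sum_{j=1}^{(n-1)/2}A^{n+1-4j} &&(n\ge3\text{ odd}).
\end{aligned}$$

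**Proof of (c)⇒(a).** Assume (c). By (T1) and (T2), $X(M)$ is finite. By Lemma 5, either (a) holds or $M=\mathbb{RP}^3\#\mathbb{RP}^3$. It remains to exclude the second case.

Let $v\in\mathcal S(M)\otimes_R\Lambda$ be the class of the polynomial $1$ in (T3). The listed generators of $J$ have distinct degrees $n\ge2$ in $t$. So no $\Lambda$-linear combination of them is a nonzero constant, and $v$ is not torsion. By (c), the module is a direct sum of cyclic modules, so $v$ has a nonzero coordinate in some free summand. Thus there is a $\Lambda$-linear map $F\colon\mathcal S(M)\otimes_R\Lambda\to\Lambda$ with $F(v)\ne0$.

For even $n\ge2$, summing the geometric series in (T3) gives
$$(A^{n+1}+A^{-n-1})\,F(Q_n-1)=2\,\frac{A^n-A^{-n}}{A-A^{-1}}\,F(v).$$
At $A=\exp\big(\pi\sqrt{-1}/(2n+2)\big)$, the left side vanishes and the fraction does not. So the nonzero Laurent polynomial $F(v)$ has infinitely many roots, a contradiction. ∎

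This completes the proof of the theorem.
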